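\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Universal Lifting and Coverability for Arbitrary Uniform Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We remove the hypothesis of coverability from the lifting, universal and
induced mapping theorems of Berestovskii and Plaut. The resulting map is a
cover followed by an injection, and is their universal cover when the space is
coverable. We also prove that all pathwise connected metrizable continua, and
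all hereditarily decomposable ones, are coverable. On the other hand, we
construct a two-dimensional continuum that is its own generalized universal
cover but is not coverable. This settles questions of Berestovskii--Plaut,
Brodskiy--Dydak--LaBuz--Mitra and Plaut. No such example exists in dimension
one. Finally, every uniform space occurs as the limit of a fundamental inverse
system.
\end{abstract}

\section{Introduction}

In this paper we extend the main theorems of Berestovskii and Plaut \cite{BP}
from coverable spaces to all uniform spaces, and we determine how restrictive
coverability is. Throughout, uniform spaces are Hausdorff and have a basepoint
$\ast$, and entourages are symmetric. A \emph{map} of uniform spaces is a
uniformly continuous function that preserves basepoints. The word \emph{cover}
has the generalized meaning of \cite{P}, recalled in Section \ref{chains}.

For each entourage $E$ of a uniform space $X$, the $E$-homotopy classes of
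$E$-chains starting at $\ast$ form a uniform space $X_E$. These spaces make up
the \emph{fundamental inverse system}. Its limit $\wt X$ has projections
$\phi_E:\wt X\to X_E$ and $\phi:\wt X\to X$. In \cite{BP}, $E$ is called a
\emph{covering entourage} if $\phi_E$ is onto, and $X$ is \emph{coverable} if
$\phi$ is onto and the covering entourages form a base. The space $X$ is
\emph{universal} if the endpoint map $X_E\to X$ is a uniform homeomorphism for
all $E$ in some base. The main result of \cite{BP} is that if $X$ is coverable
then $\phi$ is a cover, $\wt X$ is universal, and maps from universal spaces
into $X$ lift uniquely to $\wt X$.

Brodskiy, Dydak, LaBuz and Mitra \cite{BDLM} developed a corresponding theory
for chain connected, \emph{locally uniformly joinable} spaces. These are the
spaces for which $\phi$ is a bi-uniformly continuous surjection, that is, takes
entourages to entourages. The metrizable ones are Plaut's \emph{weakly chained}
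metrizable spaces, and the compact metrizable ones are the pointed $1$-movable
continua (\cite{BDLM}, \cite{L2}, \cite{P3}). Plaut \cite{P4} has also
constructed a compact cover of every metrizable continuum that is universal
among covers by continua. That is a different object: for the circle it is a
solenoid.

We use the following form of simple connectivity, the uniform analog of having
trivial pro-$\pi_0$ and pro-$\pi_1$. A metric version appears in \cite{IPRX}.

\begin{definition}
A uniform space $Z$ is chain simply connected if it is chain connected and
every entourage $E$ contains an entourage $F$ such that all $F$-loops are
$E$-null.
\end{definition}

Universal spaces are chain simply connected. Our first two theorems place no
condition on the spaces $X$ and $Y$.

\begin{theorem}\label{main}
(Lifting) For every uniform space $X$ there are a chain simply connected space
$\wh X$ and a map $p:\wh X\to X$ such that every map from a chain simply
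connected space into $X$ has a unique lift to $\wh X$. Moreover:
\begin{enumerate}
\item The group $\Gamma(X)$ of uniform homeomorphisms $g$ of $\wh X$ with
$p\circ g=p$ is simply transitive on each nonempty fiber of $p$, and
$\wh X\to\wh X/\Gamma(X)$ is a cover.
\item If $X$ is metrizable, is complete, or has uniform dimension at most $n$,
then $\wh X$ has the same property.
\item The following are equivalent: $p$ is a cover; some chain simply connected
space covers $X$; $\phi$ is a bi-uniformly continuous surjection. When they
hold, in particular when $X$ is coverable, $\wh X=\wt X$ and $p=\phi$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{functor}
(Induced Mapping and Universal Property) Every map $f:X\to Y$ induces a unique
map $\wh f:\wh X\to\wh Y$ with $p_Y\circ\wh f=f\circ p_X$, and a homomorphism
$f_\ast:\Gamma(X)\to\Gamma(Y)$. Both are functorial. If $f$ is a cover or a
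finite composition of covers, then $\wh f$ is a uniform homeomorphism and $p_Y$
factors uniquely through $f$.
\end{theorem}

The first sentence of Theorem \ref{main} determines $p$ up to uniform
homeomorphism. This map need not be onto (Remark \ref{last}), so surjectivity
cannot be added to the conclusion. Nor can the class of domains be enlarged
(Lemma \ref{char}). There is also a version that keeps the narrower notion of
universal space.

\begin{theorem}\label{literal}
For every uniform space $X$ there are a universal space $U$ and a map $U\to X$
such that every map from a universal space into $X$ has a unique lift to $U$.
The map $U\to X$ is a cover if and only if $X$ is coverable.
\end{theorem}

Theorems \ref{main} and \ref{literal} describe coreflections. The use of
coreflections in covering space theory, notably the locally pathwise connected
one, is well established; see \cite{BDLM2} and \cite{Br}.

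We turn to coverability itself. Peano continua are shown to be coverable in
\cite{BP}. It turns out that no local hypothesis is needed.

\begin{theorem}\label{continua}
Let $X$ be a metrizable continuum that is not coverable. Then $X$ contains a
nondegenerate indecomposable subcontinuum. Moreover, $X$ has a partition into
$2^{\aleph_0}$ nonempty sets such that every uniformly continuous image in $X$
of a coverable space lies in one of these sets.
\end{theorem}

Since $[0,1]$ is coverable, we have:

\begin{corollary}\label{path}
A metrizable continuum is coverable if it is pathwise connected, if it has
fewer than $2^{\aleph_0}$ path components, if it is hereditarily decomposable,
or if it is a uniformly continuous image of a coverable space.
\end{corollary}

The models for this corollary are the theorems of Krasinkiewicz, McMillan and
Minc that pathwise connected continua, hereditarily decomposable continua, and
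continuous images of pointed $1$-movable continua are pointed $1$-movable
(\cite{K}, \cite{KM}, \cite{M}). Our proof does not use those theorems, and by
the next result coverability is strictly stronger than pointed $1$-movability.

\begin{theorem}\label{example}
There is a two-dimensional metrizable continuum $X$ of trivial shape such that
$\phi:\wt X\to X$ is a uniform homeomorphism but $X$ is not coverable. By
contrast, a space of uniform dimension at most $1$ is coverable whenever $\phi$
is a bi-uniformly continuous surjection.
\end{theorem}

The example gives a negative answer to three questions. Berestovskii and Plaut
ask at the end of \cite{BP} whether $X$ is coverable when $\phi$ is a uniform
homeomorphism. Problem 7.1 of \cite{BDLM} asks this for all chain connected,
locally uniformly joinable spaces (called uniformly joinable in the preprint).
Plaut asks it for metrizable weakly chained spaces in \cite{P3} and \cite{P4}.
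An affirmative answer was stated in \cite{P2}, but LaBuz \cite{L} showed that
the proof fails for a particular entourage in a particular graph. In our
example a failure of the same kind repeats itself indefinitely.

Berestovskii and Plaut also ask whether $\wt X$ is always universal. Theorem
\ref{example} shows that it is not. In fact $\wt X$ is subject to no
restriction at all, which explains why Theorem \ref{main} needs a new
construction.

\begin{theorem}\label{realize}
Every uniform space $Y$ is uniformly homeomorphic to $\wt X$ for some chain
connected uniform space $X$. If $Y$ is compact and metrizable, $X$ may be taken
to be a metrizable continuum.
\end{theorem}

\section{Chains and the Fundamental Inverse System}\label{chains}

Let $E$ be a symmetric reflexive relation on a set. An \emph{$E$-chain} is a
finite sequence in which consecutive points are $E$-related. An
\emph{$E$-homotopy} is a finite sequence of insertions and deletions of points
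other than endpoints, passing through $E$-chains. We identify $\{x\}$ with
$\{x,x\}$. The classes $[\alpha]_E$ form a groupoid under concatenation, and a
loop is \emph{$E$-null} if its class is trivial. To \emph{exchange} a point of
a chain for another is to insert the new point next to the old one and then
delete the old one. We write $f(E)$ for $(f\times f)(E)$. A uniform space is
\emph{chain connected} if any two points are joined by an $E$-chain for every
entourage $E$.

The uniformity of $X_E$ has as a base the sets $F^\ast$, for entourages
$F\subset E$. Here $F^\ast$ consists of the pairs
$([\alpha]_E,[\alpha\ast\{a,b\}]_E)$ with $(a,b)\in F$. The endpoint map is
$\phi_{XE}:X_E\to X$, and the bonding maps are $\phi_{EF}:X_F\to X_E$. A
\emph{generalized path} from $x$ to $y$ (\cite{BDLM}, after \cite{KM}) is a
compatible family $\gamma=(\gamma_E)$ of $E$-homotopy classes of chains from
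$x$ to $y$, indexed by all entourages. Generalized paths can be concatenated,
reversed, and pushed forward by uniformly continuous functions. Those starting
at $\ast$ are the points of $\wt X$, and the loops at $\ast$ form the group
$\delta_1(X)$. We use the following facts from \cite{BP}.

\begin{enumerate}
\item[(A)] The map $\phi_{XE}$ is injective on $E^\ast$-balls. If
$\{u_0,\dots,u_k\}$ is an $E^\ast$-chain over $\{x_0,\dots,x_k\}$, then
$u_k=u_0\ast[x_0,\dots,x_k]_E$. Every $E^\ast$-loop is $E^\ast$-null and
projects to an $E$-null loop.
\item[(B)] The sets $\overline E:=\phi_E^{-1}(E^\ast)$ form a base for $\wt X$.
The group $\delta_1(X)$ preserves each of them and is transitive on each
nonempty fiber of $\phi$.
\item[(C)] Universal spaces are coverable and coverable spaces are chain
connected. If $X$ is coverable then $\wt X$ is universal and $\phi$ is a cover.
A connected, simply connected space with a base of entourages whose balls are
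open and pathwise connected is universal.
\item[(D)] Write $u\dim X\le n$ if every uniform cover of $X$ has a uniform
refinement of order at most $n+1$. This property passes from $X$ to each $X_E$.
It also passes to subspaces and to inverse limits (\cite{I}), hence to $\wt X$.
If $X$ is metrizable then so is $\wt X$.
\end{enumerate}

Let $G$ be a group of uniform homeomorphisms of $Y$, and suppose that $Y$ has a
base of $G$-invariant entourages. Let $N_F$ be the subgroup generated by those
$g$ such that $(y,gy)\in F$ for some $y$. The quotient map $Y\to Y/G$, which is
bi-uniformly continuous, is a \emph{discrete cover} if some $N_F$ is trivial.
The action is \emph{prodiscrete} if for each $E$ there is an $F$ with
$(y,gy)\in E$ for all $y\in Y$ and $g\in N_F$. The quotient map is a
\emph{cover} if the action is prodiscrete and $G$ is complete with respect to
uniform convergence. Every cover of a space $X$ is an inverse limit of discrete
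covers of $X$ (\cite{P}, Theorem 48).

The first assertion of the next lemma is a form of the Chain Lifting Lemma of
\cite{BP}.

\begin{lemma}\label{onto}
Let $q:W\to Y$ be a surjective map, $E$ an entourage of $Y$, and
$D=q^{-1}(E)$. Two $D$-chains with the same endpoints are $D$-homotopic if and
only if their images are $E$-homotopic. If $X$ is the limit of an inverse
sequence $(W_k)$ with surjective bonding maps, then
$\wt X=\varprojlim\wt{W_k}$, and $X$ is chain connected if every $W_k$ is.
\end{lemma}

\begin{proof}
A $D$-homotopy projects to an $E$-homotopy. Conversely, an $E$-homotopy lifts
one move at a time, by choosing a preimage of each inserted point. We are left
with two chains having the same endpoints and the same image, and we exchange
their points one at a time.

Every $E$-chain lifts to a $D$-chain with prescribed endpoints. Hence $W_D$ is
the fiber product $W\times_Y Y_E$. Apply this to the surjective projections
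$q_k:X\to W_k$. The entourages $q_k^{-1}(E)$ form a base for $X$, which gives
the assertion about chain connectedness. Taking limits, first over $E$ and then
over $k$, gives
$\wt X=\varprojlim(X\times_{W_k}\wt{W_k})=\varprojlim\wt{W_k}$.
\end{proof}

\begin{lemma}\label{edges}
An entourage $D$ of a chain connected space is a covering entourage if and only
if for each $(x,y)\in D$ there is a generalized path $\gamma$ with
$\gamma_D=[x,y]_D$. Consequently (cf.\ \cite{BP}) the image of a coverable
space under a bi-uniformly continuous surjection is coverable.
\end{lemma}

\begin{proof}
Sufficiency follows by concatenation. For necessity, take a $D$-chain $\alpha$
from $\ast$ to $x$ and points $\beta,\beta'\in\wt X$ with $D$-coordinates
$[\alpha]_D$ and $[\alpha\ast\{x,y\}]_D$. Let $\gamma=\beta^{-1}\ast\beta'$. If
$f$ is a bi-uniformly continuous surjection, the criterion passes from $D$ to
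$f(D)$.
\end{proof}

We say that a map $Y\to X$ has the \emph{lifting property} if every map from a
chain simply connected space into $X$ lifts to a unique map into $Y$. This
property is preserved by composition and by inverse limits of spaces over $X$.

\begin{lemma}\label{lift}
For any $X$, the maps $\phi_{XE}$ and $\phi$ and all covers of $X$ have the
lifting property.
\end{lemma}

\begin{proof}
It suffices to treat $\pi:Y\to X$ where $\pi$ is $\phi_{XE}$ or a discrete
cover. In the first case let $D=E^\ast$. In the second let $D$ be an invariant
entourage with $N_{D^3}$ trivial, and let $E=\pi(D)$. In both cases $\pi$ is
injective on $D$-balls, and an $E$-chain lifts uniquely to a $D$-chain from any
point over its initial point. A closed chain of three steps lifts to a closed
chain, so the endpoint of a lift depends only on the $E$-homotopy class. Also,
sufficiently fine chains have arbitrarily fine lifts.

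Let $f:Z\to X$ be a map with $Z$ chain simply connected. Choose
$F\subset f^{-1}(E)$ such that $F$-loops are $f^{-1}(E)$-null. Send $z$ to the
endpoint of the lift at $\ast$ of $f(\alpha)$, where $\alpha$ is any $F$-chain
from $\ast$ to $z$. This is a well defined, uniformly continuous lift of $f$.
Given two lifts, choose an entourage $H$ of $Z$ that both carry into $D$. If
they agree at $z$ then they agree on the $H$-ball at $z$. Since $Z$ is chain
connected, they are equal.
\end{proof}

\begin{lemma}\label{char}
The following are equivalent: $Z$ is chain simply connected;
$\phi:\wt Z\to Z$ is a uniform homeomorphism; the identity of $Z$ lifts to a
map $s:Z\to\wt Z$.
\end{lemma}

\begin{proof}
If $Z$ is chain simply connected, Lemma \ref{lift} gives $s$, and
$\phi_E(s(z))$ is the class of any sufficiently fine chain from $\ast$ to $z$.
Each coordinate of a point $u\in\wt Z$ has arbitrarily fine representatives, so
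$s(\phi(u))=u$. Conversely, suppose that $s$ exists. Then $\phi$ is onto, so
$Z$ is chain connected, and by (A) every $s^{-1}(\overline E)$-loop is
$E$-null.
\end{proof}

\begin{lemma}\label{closure}
A space $W$ is chain simply connected in each of these cases.
\begin{enumerate}
\item $W$ has a dense chain simply connected subspace.
\item $W$ is a wedge $(A\times\{b\})\cup(\{a\}\times B)\subset A\times B$ of
chain simply connected spaces $A$ and $B$.
\item There is a uniformly continuous $H:W\times[0,1]\to W$ such that $H_0$ is
the identity and $H_1(W)$ lies in a chain simply connected subspace.
\end{enumerate}
\end{lemma}

\begin{proof}
Chain connectedness is clear in each case. In (1), exchange the points of an
$F$-loop one at a time for $F$-close points of the subspace. This shows that
its $F^3$-class is conjugate to the class of an $F^3$-loop in the subspace.

In (2), use product entourages. Whenever a loop steps from one summand to the
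other we may insert $(a,b)$. Up to conjugation, the loop becomes a product of
loops each lying in one summand.

In (3), given $E$, choose $F$ and $n$ such that $(H_s(x),H_t(y))\in E$ whenever
$(x,y)\in F$ and $|s-t|\le1/n$, and such that $H_1$ carries $F$-loops to
$E$-null loops. For an $F$-loop $\gamma$, exchanging points one at a time shows
that $H_{j/n}(\gamma)$ and $H_{(j+1)/n}(\gamma)$ have conjugate $E$-classes.
Hence $\gamma$ is $E$-null.
\end{proof}

\section{Lifting and Universal Properties}

Let $J(X)\subset X$ be the union of the images of all maps from chain simply
connected spaces into $X$, with the subspace uniformity. All these images
contain $\ast$, so $J(X)$ is chain connected. Clearly $J(J(X))=J(X)$, and the
inclusion $J(X)\to X$ has the lifting property. We now alternate between
lifting and restricting to an image, as in Papakyriakopoulos's tower
construction:
\[
Y_0:=J(X),\qquad Y_{n+1}:=J(\wt{Y_n}),\qquad
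\wh X:=J\bigl(\varprojlim Y_n\bigr).
\]
The bonding map $Y_{n+1}\to Y_n$ is the restriction of the projection
$\wt{Y_n}\to Y_n$. Let $q_n:\wh X\to Y_n$ and $p:\wh X\to X$ be the resulting
maps.

\begin{proposition}\label{tower}
The space $\wh X$ is chain simply connected and $p$ has the lifting property.
The fibers of $p$ are complete, and $\wh X$ is complete if $X$ is.
\end{proposition}

\begin{proof}
By Lemma \ref{lift} the bonding maps have the lifting property, and therefore
so do $p$ and every $q_n$. Since $J(Y_n)=Y_n$, it follows that $q_n$ is onto.

The space $\wh X$ is chain connected. The sets $q_n^{-1}(E)$, with $E$ an
entourage of $Y_n$, form a base for it. Let $F$ be the preimage of $E^\ast$
under $\phi_E\circ q_{n+1}:\wh X\to(Y_n)_E$. By (A), $q_n$ carries $F$-loops to
$E$-null loops. By Lemma \ref{onto}, $F$-loops are $q_n^{-1}(E)$-null.

Extend $p$ to the completions, and let $W$ be the preimage of $X$ under the
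extension. By Lemma \ref{closure}, $W$ is chain simply connected, so $W\to X$
lifts to a map $r:W\to\wh X$. By uniqueness, $r$ is the identity on the dense
subspace $\wh X$. Hence $r$ is the identity on $W$, and $W=\wh X$. The
completeness assertions follow.
\end{proof}

\begin{proposition}\label{deck}
The group $\Gamma=\Gamma(X)$ is simply transitive on each nonempty fiber of
$p$, and $\wh X\to\wh X/\Gamma$ is a cover.
\end{proposition}

\begin{proof}
Suppose $p(u)=p(v)$. Form a wedge $W$ by attaching a second copy of $\wh X$, at
its point $u$, to the point $v$ of the first copy. Keep the basepoint of the
first copy. Uniformly continuous functions on the two summands that agree at
the wedge point combine to a uniformly continuous function on $W$. In
particular the two copies of $p$ give a map $W\to X$, whose unique lift is the
identity on the first copy. So there is a unique uniformly continuous
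$g:\wh X\to\wh X$ with $p\circ g=p$ and $g(u)=v$. Interchanging $u$ and $v$
gives its inverse. This proves the first assertion.

Given an entourage $D$ of $\wh X$, choose an entourage $F\subset D$ whose loops
are $D$-null, and put
\[
D':=\{(u,v)\in D:\{u,v\}\text{ is $D$-homotopic to an $F$-chain}\}.
\]
(This is essentially the derived entourage used in \cite{P2}.) Any two
$F$-chains with the same endpoints are $D$-homotopic, so $D'$ does not depend
on $F$. It is an entourage, it is monotone in $D$, and it is $\Gamma$-invariant
if $D$ is. Let $\mathcal B$ be the smallest family that contains $p^{-1}(E)$
for every entourage $E$ of $X$ and is closed under $D\mapsto D'$. Its members
are $\Gamma$-invariant.

We claim that $\mathcal B$ is a base. Let $E$ be an entourage of $Y_n$. The map
$\phi_E\circ q_{n+1}$ is the lift of $q_n$ to $(Y_n)_E$. It therefore sends $u$
to $[q_n(\alpha)]_E$, where $\alpha$ is any sufficiently fine chain from $\ast$
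to $u$. Hence $(q_n^{-1}(E))'\subset q_{n+1}^{-1}(\overline E)$. By (B) and
induction on $n$, every $q_n^{-1}(E)$ contains a member of $\mathcal B$.

Next we claim that if $D\in\mathcal B$, $g\in\Gamma$, and $(u,gu)\in D$ for
some $u$, then
\begin{equation}\label{sat}
(v,w)\in D\iff(v,gw)\in D\qquad\text{for all }v,w\in\wh X.
\end{equation}
This is clear for $D=p^{-1}(E)$. Assume the claim for $D$, and suppose that
$(u,gu)\in D'$. Then (\ref{sat}) holds for $D$ and $g$. Given $w$, choose a
chain $\alpha$ from $u$ to $w$ such that $\alpha$ and $g(\alpha)$ are both
$F$-chains. Moving the step $\{a,ga\}$ along $\alpha$ one point at a time, as
(\ref{sat}) permits, we find
\[
[\alpha\ast\{w,gw\}]_D=[\{u,gu\}\ast g(\alpha)]_D.
\]
So $(w,gw)\in D'$ for every $w$. If $(v,w)\in D$, or equivalently
$(v,gw)\in D$, then $[v,gw]_D=[v,w]_D\ast[w,gw]_D$. Thus $[v,w]_D$ contains an
$F$-chain if and only if $[v,gw]_D$ does. This proves the claim for $D'$.

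For fixed $D\in\mathcal B$ the elements satisfying (\ref{sat}) form a subgroup,
and each of them has $(w,gw)\in D$ for all $w$. By the claim this subgroup is
$N_D$, so the action is prodiscrete. Furthermore,
$(g(\ast),h(\ast))\in D$ if and only if $(gw,hw)\in D$ for all $w$. So
$\Gamma$, with the uniformity of uniform convergence, is uniformly homeomorphic
to $p^{-1}(\ast)$. This fiber is complete by Proposition \ref{tower}.
\end{proof}

The next statement is in substance due to \cite{BDLM}; see also \cite{P3}. We
include the short proof.

\begin{lemma}\label{joinable}
If $\phi:\wt X\to X$ is a bi-uniformly continuous surjection, then $\wt X$ is
chain simply connected.
\end{lemma}

\begin{proof}
Given $E$, let $F=\phi(\overline E)\subset E$ and $A=\phi_E(\wt X)$. By (B),
every $F$-chain $\alpha$ starting at $\ast$ lifts to an $\overline E$-chain
from $\ast$ to some point $v$. By (A), $\phi_E(v)=[\alpha]_E$. In particular
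$\phi_{EF}(X_F)\subset A$. Given $u\in\wt X$, take $\alpha$ in the class
$\phi_F(u)$. Then $\phi_E(v)=\phi_E(u)$, so $(v,u)\in\overline E$. Thus $\wt X$
is chain connected.

If $\gamma$ is an $\overline F$-loop, then $\phi_F(\gamma)$ is $F^\ast$-null.
Applying $\phi_{EF}$, we see that $\phi_E(\gamma)$ is $E^\ast$-null by a
homotopy inside $A$. By Lemma \ref{onto}, applied to $\phi_E:\wt X\to A$, the
loop $\gamma$ is $\overline E$-null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{tower} and \ref{deck}, together with (D), give everything
except (3). If $p$ is a cover, then $X$ has a chain simply connected cover. Any
such cover is a bi-uniformly continuous surjection that factors through $\phi$
by Lemma \ref{lift}, so $\phi$ is also a bi-uniformly continuous surjection.
Finally, suppose that $\phi$ has this property. By Lemmas \ref{lift} and
\ref{joinable}, $p$ and $\phi$ lift through each other, and by uniqueness the
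lifts are mutually inverse. Hence $p$ is a bi-uniformly continuous surjection.
It follows that $\wh X/\Gamma(X)\to X$ is a uniform homeomorphism, so $p$ is a
cover.
\end{proof}

\begin{proof}[Proof of Theorem \ref{functor}]
Let $\wh f$ be the lift of $f\circ p_X$. Let $f_\ast(g)$ be the element of
$\Gamma(Y)$ taking $\ast$ to $\wh f(g(\ast))$. Then
$f_\ast(g)^{-1}\circ\wh f\circ g$ is also a lift of $f\circ p_X$, so
$\wh f\circ g=f_\ast(g)\circ\wh f$. Hence $f_\ast$ is a homomorphism.
Functoriality follows from uniqueness of lifts. If $f$ is a finite composition
of covers, it has the lifting property by Lemma \ref{lift}, so $p_Y$ factors
uniquely through it. The map $f\circ p_X$ has the lifting property as well, and
the lift of $p_Y$ through it is inverse to $\wh f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{literal}]
Let $\mathcal F$ be the class of maps from coverable spaces into $X$, and let
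$C$ be the union of their images. A \emph{track} is a finite sequence of pairs
$(f_i,\gamma_i)$, where $f_i\in\mathcal F$, $\gamma_i$ is a generalized path in
the domain of $f_i$, and the images of consecutive paths fit end to end.

Call a symmetric reflexive relation $R$ on $C$ \emph{admissible} if $f^{-1}(R)$
is an entourage for every $f\in\mathcal F$. A track $\tau$ then determines an
$R$-homotopy class $\tau_R$, the product of the images of the
$f_i^{-1}(R)$-coordinates of the $\gamma_i$. These classes are compatible with
enlarging $R$. Call $R$ \emph{good} if it is admissible and each $[x,y]_R$,
with $(x,y)\in R$, equals $\tau_R$ for some track $\tau$.

A nonempty union of good relations is good. If $R$ is good then so is $R^2$,
since $[x,z]_{R^2}=[x,y,z]_{R^2}$ whenever $(x,y),(y,z)\in R$. Every entourage
$E$ of $X$ contains a good relation: by Lemma \ref{edges} we may take the union
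of all $f(D)$ such that $f\in\mathcal F$, $D$ is a covering entourage, and
$f(D)\subset E$. So $E$ contains a largest good relation $E^c$. The operation
$E\mapsto E^c$ is monotone, and $F^2\subset E$ implies $(F^c)^2\subset E^c$.
Hence the sets $E^c$ form a base for a Hausdorff uniformity on $C$. Denote the
resulting space by $X^c$.

The inclusion $X^c\to X$ is a map, and every $f\in\mathcal F$ is a map into
$X^c$. So $X^c$ is chain connected, and tracks define generalized paths in
$X^c$. By Lemma \ref{edges} each $E^c$ is a covering entourage, and $X^c$ is
coverable. By (C), $U:=\wt{X^c}$ is universal. A map from a universal space
into $X$ belongs to $\mathcal F$, so it lifts uniquely to $X^c$ and then, by
Lemma \ref{lift}, to $U$. If $U\to X$ is a cover, then $X$ is coverable by
Lemma \ref{edges}. If $X$ is coverable, then its identity belongs to
$\mathcal F$, so $X^c=X$ and $U\to X$ is a cover.
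\end{proof}

\section{Continua}

We will extract from a continuum that is not coverable an infinite tower of
finite graphs. Graphs have no loops or multiple edges. An \emph{immersion} is a
graph homomorphism that is injective on the neighbors of each vertex.

Let $G_0\leftarrow G_1\leftarrow\cdots$ be a sequence of immersions of finite
connected graphs, each onto on vertices and on edges. A \emph{subtower} is a
sequence $M=(M_n)$ of nonempty connected subgraphs $M_n\subset G_n$ such that
$M_{n+1}$ is mapped onto $M_n$. It is \emph{bounded} if the number of vertices
of $M_n$ is bounded. The \emph{limit graph} $L$ has as vertices the threads of
vertices of the $G_n$. Two threads are adjacent if they are adjacent at every
level.

\begin{lemma}\label{stable}
If $M$ is a bounded subtower, there is an $n$ such that every subtower
$N\supset M$ with $N_n=M_n$ equals $M$.
\end{lemma}

\begin{proof}
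Choose $n$ such that $M_m\to M_n$ is an isomorphism for all $m\ge n$. Let
$m\ge n$, and let $e$ be an edge of $N_m$ at a vertex $v$ of $M_m$. The image
of $e$ lies in $N_n=M_n$, so it is also the image of an edge of $M_m$ at $v$.
Since $G_m\to G_n$ is an immersion, that edge is $e$. As $N_m$ is connected,
$N_m=M_m$. The levels below $n$ agree because they are images of level $n$.
\end{proof}

\begin{lemma}\label{many}
If the tower $(G_n)$ is unbounded, then $L$ has $2^{\aleph_0}$ components.
\end{lemma}

\begin{proof}
Consider a chain of unbounded subtowers. For each $n$, their levelwise
intersection agrees up to level $n$ with a member of the chain. So the
intersection is a subtower, and it is unbounded by Lemma \ref{stable}. By
Zorn's lemma there is a minimal unbounded subtower $M$.

Suppose that some edge of some $M_n$ has just one preimage $e_m$ in each $M_m$,
$m\ge n$. Delete these edges, keeping their endpoints. Then $M_{m+1}-e_{m+1}$
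is mapped onto $M_m-e_m$. The number of components of $M_m-e_m$ is $1$ or $2$
and is nondecreasing, so it is eventually constant. From then on components are
mapped onto components. Extending downward by taking images, we obtain one or
two proper subtowers of $M$ that together contain all its vertices. One of them
is unbounded, contradicting minimality.

So every edge at every level of $M$ has at least two preimages at some later
level. Hence $L$ has $2^{\aleph_0}$ edges. The valences in $L$ are bounded by
those in $G_0$, so each component of $L$ is countable. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{continua}]
Call an entourage $D$ \emph{refinable} if, for every entourage $F\subset D$,
every two-point $D$-chain is $D$-homotopic to an $F$-chain. By Lemma
\ref{edges}, covering entourages of a chain connected space are refinable. If
the refinable entourages of $X$ formed a base, we could choose a base
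$D_1\supset D_2\supset\cdots$ among them. The maps $X_{D_{n+1}}\to X_{D_n}$
would be onto, hence so would the projections $\phi_{D_n}$, and $X$ would be
coverable. So some entourage $E$ contains no refinable entourage.

\emph{The tower.} We construct finite indexed families $\mathcal V_n$ of
nonempty compact sets, each with union $X$, such that
\[
E_n:=\bigcup_{V\in\mathcal V_n}V\times V
\]
is an entourage contained in $E$. For $\mathcal V_0$ take finitely many small
closed sets whose interiors have union $X$. Suppose $\mathcal V_n$ is given.
Since $E_n$ is not refinable, there is an entourage $F_n\subset E_n$ such that
\[
R_n:=\{(x,y)\in E_n:\{x,y\}\text{ is $E_n$-homotopic to an $F_n$-chain}\}
\]
is a proper subset of $E_n$. For $x,y,z\in V\in\mathcal V_n$ we have
$[x,z]_{E_n}=[x,y,z]_{E_n}$, so $R_n$ is an equivalence relation on $V$. Its
classes are open in $V$ because $F_n\subset R_n$. They are therefore compact
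and finite in number. Call them the \emph{children} of $V$, and let
$\mathcal V_{n+1}$ consist of all children, those of different parents being
counted separately. Then $E_{n+1}=R_n$, which is an entourage. Since
$E_{n+1}\ne E_n$, some member of $\mathcal V_n$ has at least two children.

Let $G_n$ be the graph with vertex set $\mathcal V_n$ in which distinct members
are adjacent when they meet. It is connected because $X$ is. Distinct children
of one parent are disjoint, so passing to parents is a homomorphism
$G_{n+1}\to G_n$. It is onto on vertices and on edges. To see that it is an
immersion, suppose that children $W',W''$ of $W$ meet $V'\in\mathcal V_{n+1}$
at points $x$ and $y$. Then $(x,y)\in R_n$ and $x,y\in W$, so $W'=W''$. The
tower $(G_n)$ is unbounded.

\emph{The partition.} A vertex of $L$ is a decreasing sequence $(V_n)$ of
nonempty compact sets. Say that it \emph{carries} the points of $\bigcap V_n$.
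Every vertex carries a point, and every point is carried by a vertex. Two
vertices carrying a common point are equal if they agree at level $0$, and are
adjacent otherwise. We thus obtain a surjection $\Lambda$ from $X$ to the set
of components of $L$. By Lemma \ref{many} it has $2^{\aleph_0}$ fibers.

Let $Z$ be coverable and let $f:Z\to X$ be uniformly continuous, not
necessarily preserving basepoints. Choose a covering entourage $D$ with
$f(D)\subset E_0$. Suppose $f(D)\subset E_n$. For $(z,z')\in D$, the chain
$\{z,z'\}$ is $D$-homotopic to a $(D\cap f^{-1}(F_n))$-chain. Applying $f$
gives $(f(z),f(z'))\in R_n=E_{n+1}$. By induction, $f(D)\subset R_n$ for all
$n$. So if $(z,z')\in D$, the points $f(z)$ and $f(z')$ lie in a common member
of $\mathcal V_0$, in a common child of that member, and so on. They are
carried by a common vertex of $L$. Since $Z$ is chain connected,
$\Lambda\circ f$ is constant.

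\emph{The subcontinuum.} For a subcontinuum $Y\subset X$, let $M_n(Y)$ consist
of the vertices $V$ of $G_n$ that meet $Y$ and the edges $VW$ with
$V\cap W\cap Y\ne\varnothing$. Then $M(Y)$ is a subtower, and $M(X)$ is
unbounded. Let $Y$ be the intersection of a chain of subcontinua $Y_i$ with
$M(Y_i)$ unbounded. By compactness, for each $n$ there is an $i$ with
$M_n(Y_i)=M_n(Y)$. By Lemma \ref{stable}, $M(Y)$ is unbounded. Zorn's lemma now
gives a minimal subcontinuum $Y$ with $M(Y)$ unbounded. It is not a point,
since a point lies in at most $|\mathcal V_0|$ members of each $\mathcal V_n$.
If $Y$ were the union of proper subcontinua $A$ and $B$, then $M(A)$ and $M(B)$
would be bounded, and so would $M(Y)$. Hence $Y$ is indecomposable.
\end{proof}

\section{Dimension and Coverability}

We begin with the example. Let $B$ be a closed hemisphere of the unit round
$2$-sphere, with $\ast\in\partial B$. Let $C$ be a circle of length $2\pi$ with
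a marked point $o$. Put $\ell_0=1$ and $\ell_{n+1}=2\ell_n+2\pi$. Join
$\ast\in B$ to $o\in C$ by a segment $I_n$ of length $\ell_n$, and give
\[
K_n:=B\cup I_n\cup C
\]
its length metric $d_n$. Define a $1$-Lipschitz surjection
$g_n:K_{n+1}\to K_n$ as follows. On $B$ it is the identity. It takes $I_{n+1}$
at unit speed out along $I_n$, once around $C$, and back along $I_n$. It takes
$C$ isometrically onto $\partial B$, with $o\mapsto\ast$. Let
\[
X:=\varprojlim(K_n,g_n),
\]
and write $x_n$ for the coordinates of $x\in X$. The continuum $X$ contains a
copy of $B$ and is a limit of two-dimensional polyhedra, so $\dim X=2$.

The classical universal covering space $T_n$ of $K_n$ is a line with a copy of
$I_n\cup B$ attached at each multiple of $2\pi$. Give it the lifted length
metric. The map $g_n$ lifts to a map $h_n:K_{n+1}\to T_n$. The image of $h_n$
consists of one hemisphere, the geodesic from that hemisphere to the next one,
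and the boundary circle of the next one. The distance in $B$ between two points
of $\partial B$ equals their distance along $\partial B$. Hence \emph{$h_n$ is
an isometric embedding}.

\begin{proposition}\label{ex1}
The continuum $X$ has trivial shape and is chain simply connected.
\end{proposition}

\begin{proof}
Each $g_n$ factors through the contractible space $T_n$, so $X$ has trivial
shape. The sets $E_{n,\varepsilon}=\{(x,y):d_n(x_n,y_n)<\varepsilon\}$ form a
base for $X$. By (C), $T_n$ is universal, so given $\varepsilon$ there is a
$\delta\le\varepsilon$ such that $\delta$-loops in $T_n$ are
$\varepsilon$-null. An $E_{n+1,\delta}$-loop in $X$ gives such a loop by way of
$h_n$, so its projection to $K_n$ is $\varepsilon$-null. By Lemma \ref{onto} it
is $E_{n,\varepsilon}$-null. Finally, $X$ is chain connected because it is
connected.
\end{proof}

\begin{proposition}\label{ex2}
The continuum $X$ is not coverable.
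\end{proposition}

\begin{proof}
Write $E_n=E_{n,1}$. Suppose that a covering entourage $D$ is contained in
$E_n$. We show that $D\subset E_{n+1}$.

Distinct points in a fiber of $T_n\to K_n$ are at distance at least $2\pi>3$.
So chains in $K_n$ with steps shorter than $1$ lift uniquely to such chains in
$T_n$, and the endpoint of the lift is unchanged by homotopy through such
chains. Let $(x,y)\in D$. By Lemma \ref{edges}, $\{x,y\}$ is $D$-homotopic,
hence $E_n$-homotopic, to an $E_{n+1}$-chain $\alpha$. Let $\alpha_n$ and
$\alpha_{n+1}$ be its projections to $K_n$ and $K_{n+1}$. The lift of
$\alpha_n$ starting at $h_n(x_{n+1})$ is $h_n(\alpha_{n+1})$, which ends at
$h_n(y_{n+1})$. The lift of $\{x_n,y_n\}$ must end at the same point. Therefore
\[
d_{n+1}(x_{n+1},y_{n+1})=d_{T_n}\bigl(h_n(x_{n+1}),h_n(y_{n+1})\bigr)<1,
\]
as claimed.

If $X$ were coverable, some covering entourage $D$ would lie in $E_0$, and
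hence in every $E_n$. Since $X$ is compact and connected, $D^k=X\times X$ for
some $k$. Then every $K_n$ would have diameter at most $k$. This contradicts
$\ell_n\to\infty$.
\end{proof}

The example depends on the fact that a connected subset of the simply connected
space $T_n$ need not be simply connected. This cannot happen in a tree.

\begin{proposition}\label{dimone}
A chain simply connected space $Z$ with $u\dim Z\le1$ is universal.
\end{proposition}

\begin{proof}
Given an entourage $E$, choose a uniform cover $\mathcal V$ of order at most
$2$ with $V\times V\subset E$ for all $V\in\mathcal V$. Its nerve is a
connected graph. Let $T$ be the universal covering tree of this graph. The
members of $\mathcal V$ containing a point $z$ span a vertex or an edge
$\sigma(z)$ of the nerve.

Choose an entourage $F$ such that every $F$-ball lies in a member of
$\mathcal V$. If $(z,z')\in F$, each lift of $\sigma(z)$ to $T$ meets exactly
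one lift of $\sigma(z')$. So lifts can be transported along $F$-chains. Three
pairwise $F$-related points lie in a common member $V$, and transport among
them preserves the chosen lift of the vertex $V$. Hence transport depends only
on the $F$-homotopy class of the chain. Choose an entourage $H\subset F$ whose
loops are $F$-null. Transporting a fixed lift of $\sigma(\ast)$ along
$H$-chains gives a well defined lift $\tau(z)$ of each $\sigma(z)$. Put
\[
D:=\{(z,z'):\tau(z)\cap\tau(z')\ne\varnothing\}.
\]
Then $H\subset D\subset E$, so $D$ is an entourage.

We show by induction on $k$ that every $D$-loop $\{z_0,\dots,z_k\}$ is
$D$-null. This is clear for $k\le2$, so let $k\ge3$. Choose vertices
$t_i\in\tau(z_{i-1})\cap\tau(z_i)$ for $1\le i\le k$. Consecutive $t_i$ are
equal or adjacent. Since $t_1$ and $t_k$ both lie in $\tau(z_0)$, the sequence
$t_1,\dots,t_k$ is not a geodesic in $T$. So $t_i=t_{i+1}$ or $t_i=t_{i+2}$ for
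some $i$. In either case $t_i\in\tau(z_{i-1})\cap\tau(z_{i+1})$, and we may
delete $z_i$. This completes the induction. Thus the bi-uniformly continuous
surjection $Z_D\to Z$ is injective, and so is a uniform homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
The first assertion follows from Propositions \ref{ex1} and \ref{ex2} and Lemma
\ref{char}. For the second, let $u\dim X\le1$ and let $\phi$ be a bi-uniformly
continuous surjection. By Lemma \ref{joinable}, (D) and Proposition
\ref{dimone}, $\wt X$ is universal. By Lemma \ref{edges}, $X$ is coverable.
\end{proof}

\section{The Space $\wt X$ in General}

Let $K$ be the wedge at a point $o$ of two circles $a$ and $b$ of length $2$.
Let $m$ be the point of $b$ opposite $o$. Form a metric graph $G$ by attaching
at $m$ a segment $w$ of length $3$, whose free end is the basepoint $\ast$.
Define $g:G\to G$, with constant speed $2$, as follows. It fixes $o$ and wraps
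each circle twice around itself, so that $g(m)=o$. It takes $w$ along $w$, then
along half of $b$ to $o$, and then once around $a$. Thus $g(\ast)=\ast$,
$g(K)=K$ and $g(G)=G$.

The map $g$ is locally injective; at $m$, the two directions along $b$ go to
the two directions along $b$ at $o$, and the direction along $w$ goes to a
direction along $a$. Let $T$ be the universal covering tree of $G$, and let
$T'\subset T$ be the preimage of $K$, which is a subtree. The lift $h:T\to T$
of $g$ that fixes $\ast$ is locally injective, hence injective. It therefore
multiplies all distances by $2$.

\begin{proof}[Proof of Theorem \ref{realize}]
Embed $Y$ uniformly in a convex subset $Q$ of a product of Banach spaces. If
$Y$ is compact and metrizable, take $Q$ to be the Hilbert cube. Let $W_k$ be
the set of $(q,s_1,\dots,s_k)\in Q\times G^k$ such that for each $i$,
\begin{equation}\label{rule}
s_i\in K\qquad\text{or}\qquad
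\bigl(q\in Y\text{ and }s_1=\dots=s_{i-1}=\ast\bigr).
\end{equation}
Its basepoint is $(\ast,\dots,\ast)$. Define $W_{k+1}\to W_k$ by
\[
(q,s_1,\dots,s_{k+1})\mapsto(q,g(s_1),\dots,g(s_k)).
\]
This map is well defined and onto because $g(\ast)=\ast$, $g(K)=K$ and
$g(G)=G$. Let $X=\varprojlim W_k$.

Let $V_k$ be the preimage of $W_k$ in $Q\times T^k$. Then $V_k\to W_k$ is a
discrete cover with group $\pi_1(G)^k$. Slide the last coordinate into $T'$
along the lifts of $w$, keeping $T'$ fixed, then do the same with the preceding
coordinate, and so on. Condition (\ref{rule}) holds throughout. This is a
uniformly continuous deformation of $V_k$ into $Q\times(T')^k$, which is
universal by (C). By Lemma \ref{closure}, $V_k$ is chain simply connected. By
Lemma \ref{lift} and Theorem \ref{main}(3), $\wt{W_k}=V_k$.

Lemma \ref{onto} now shows that $X$ is chain connected and that
$\wt X=\varprojlim V_k$. By uniqueness of lifts, the bonding maps are
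\[
(q,t_1,\dots,t_{k+1})\mapsto(q,h(t_1),\dots,h(t_k)).
\]
Consider a thread $(q,t_1^k,\dots,t_k^k)_{k\ge1}$. Since $h$ fixes $\ast$ and
doubles distances, $d(\ast,t_i^k)\to0$ as $k\to\infty$, for each $i$. Fix $j$.
For large $k$, both $t_j^k$ and $t_{j+1}^k$ are within distance $1$ of $\ast$.
Then $t_{j+1}^k\notin T'$. By (\ref{rule}), $q\in Y$ and $t_j^k$ lies over
$\ast$, so $t_j^k=\ast$. Applying $h$ gives $t_j^k=\ast$ for all $k\ge j$.

So the threads are exactly those with $q\in Y$ and all other coordinates equal
to $\ast$. Hence $\wt X$ is uniformly homeomorphic to $Y$. If $Y$ is compact
and metrizable, then so is each $W_k$, and $X$ is a metrizable continuum.
\end{proof}

\begin{remark}\label{last}
In this construction $\phi$ is injective, so $\delta_1(X)$ is trivial. By Lemma
\ref{lift}, $\wh X=\wh Y$. Taking for $Y$ a two-point space gives a
nondegenerate continuum for which $\wt X$ is disconnected and $\wh X$ is a
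point. Taking a circle gives a continuum with $\wh X=\mathbb R$ and
$\Gamma(X)=\mathbb Z$. So $\Gamma(X)$ can be nontrivial when $\delta_1(X)$ is
trivial. Repeated use of Theorem \ref{realize} shows that no fixed finite
number of iterations of $X\mapsto\wt X$ produces $\wh X$ for all metrizable
continua.
\end{remark}

Metrizability entered the proof of Theorem \ref{continua} only in passing from
a base of refinable entourages to coverability. We do not know whether it can
be omitted.

\begin{problem}
Is every pathwise connected compact Hausdorff space coverable?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BP} V. Berestovskii and C. Plaut, Uniform universal covers of uniform
spaces, Topology Appl. 154 (2007), 1748--1777. Preprint: Generalized universal
covers of uniform spaces, arXiv:math/0607353.

\bibitem{Br} J. Brazas, Generalized covering space theories, arXiv:1508.05004.

\bibitem{BDLM} N. Brodskiy, J. Dydak, B. LaBuz and A. Mitra, Rips complexes and
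covers in the uniform category, arXiv:0706.3937.

\bibitem{BDLM2} N. Brodskiy, J. Dydak, B. LaBuz and A. Mitra, Topological and
uniform structures on universal covering spaces, arXiv:1206.0071.

\bibitem{IPRX} J. Iglesias, A. Portela, \'A. Rovella and J. Xavier, Non-locally
connected spaces I: Coverings and branched coverings on metric spaces,
arXiv:2607.18143.

\bibitem{I} J. R. Isbell, \emph{Uniform Spaces}, Mathematical Surveys 12,
American Mathematical Society, 1964.

\bibitem{K} J. Krasinkiewicz, Continuous images of continua and 1-movability,
Fund. Math. 98 (1978), 141--164.

\bibitem{KM} J. Krasinkiewicz and P. Minc, Generalized paths and pointed
1-movability, Fund. Math. 104 (1979), 141--153.

\bibitem{L} B. LaBuz, Illustrating an error in ``An equivalent condition for a
uniform space to be coverable'', arXiv:0901.2565.

\bibitem{L2} B. LaBuz, Uniformly joinable, locally uniformly joinable, and
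weakly chained uniform spaces, arXiv:2101.07656.

\bibitem{M} D. R. McMillan, Jr., One-dimensional shape properties and
three-manifolds, in \emph{Studies in Topology}, Academic Press, 1975, 367--381.

\bibitem{P} C. Plaut, Quotients of uniform spaces, Topology Appl. 153 (2006),
2430--2444.

\bibitem{P2} C. Plaut, An equivalent condition for a uniform space to be
coverable, arXiv:0707.3608.

\bibitem{P3} C. Plaut, Weakly chained spaces, arXiv:2001.03112.

\bibitem{P4} C. Plaut, Every continuum has a compact universal cover,
arXiv:2109.02152.

\end{thebibliography}

\end{document}
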